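# Asymptotics of the extreme Laplacian eigenvalues of unimodular lattice triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unimodular triangulations of a square lattice with $n$ points form an embedded random graph model whose Laplacian spectrum has so far been studied mainly by simulation. The simulations suggested a bounded spectral radius at infinite and at positive temperature, and a size-independent algebraic connectivity at negative temperature. We prove that none of these holds for large lattices. For uniformly random triangulations the spectral radius is at least $c\ln n$. At every positive temperature it lies between $c\sqrt{\ln n}$ and $\exp(C(\ln n)^{2/3})$, and the algebraic connectivity is at most $n^{-1+o(1)}$. At every negative temperature one vertex is joined to all but $n^{o(1)}$ of the lattice points visible from it. The spectral radius is then $6n/\pi^2+O(\sqrt n\ln n)$, its eigenvector is localized on that vertex, and the algebraic connectivity is $n^{-1/2+o(1)}$.

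## 1 Introduction

The slowest and the fastest relaxation on a network are governed by two eigenvalues of its Laplacian matrix, the algebraic connectivity $\lambda_1$ and the spectral radius $\lambda_{n-1}$. Their dependence on the number $n$ of vertices is therefore a basic characteristic of a random graph model.

Krüger, Schmidt and Mecke introduced unimodular lattice triangulations as such a model, with Boltzmann weights for an energy that measures the variance of the degrees [12]. In [13] they studied the spectra by Monte Carlo methods. For uniformly random triangulations they fitted $\langle\lambda_{n-1}\rangle\approx27.4-27.6\,n^{-0.147}$. In the canonical ensemble, on lattices up to $10\times10$, they found a crossover between a regime with size-independent spectral radius and one with size-independent algebraic connectivity. It was already known that the maximal energy is of order $n^2$ [11]. A vertex of very large degree had been seen at negative temperature [12], similar to the stars that form in non-embedded graph ensembles [6].

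Rigorous work has mostly concerned the number of lattice triangulations [1, 10, 14] and ensembles weighted by total edge length [4, 17]. In the latter, edge lengths have exponential tails whenever long edges are penalized [17]. This covers neither the uniform ensemble nor the degree energy. For these we know of no earlier rigorous result on the growth of the extreme eigenvalues beyond general graph inequalities.

In this paper we prove the following statements. They hold with probability tending to one at fixed inverse temperature $\beta$, and also for the ensemble averages.

| ensemble | numerical finding in [13] | spectral radius $\lambda_{n-1}$ | algebraic connectivity $\lambda_1$ |
|---|---|---|---|
| $\beta=0$ | $\lambda_{n-1}\to27.4$ | $\ge c\ln n$ | not determined here |
| $\beta>0$ | $\lambda_{n-1}$ size-independent | between $c_\beta\sqrt{\ln n}$ and $n^{o(1)}$ | $\le n^{-1+o(1)}$ |
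| $\beta<0$ | $\lambda_1$ size-independent | $6n/\pi^2+O(\sqrt n\ln n)$ | $n^{-1/2+o(1)}$ |

The crossover thus becomes a jump in the scaling exponents of both eigenvalues, located at $\beta=0$.

The main difficulty is that no bound on edge lengths is available, so a triangulation cannot simply be rebuilt inside a small box. Section 3 gives three deterministic estimates that need no such bound. Section 4 applies them to the ensembles.

## 2 Triangulations and spectral graph theory

Throughout, $c$ and $C$ are positive absolute constants and the lattice is sufficiently large. We write $X\lesssim Y$ for $X\le n^{o(1)}Y$, uniformly over the triangulations considered, and $x_+=\max(x,0)$.

### 2.1 Unimodular lattice triangulations

Let $Q=[0,N-1]^2$ and $n=N^2$. A triangulation $T$ is a maximal set of non-crossing segments in $Q$ that join lattice points and contain no further lattice point. In particular, every non-crossing set of such segments can be completed to a triangulation. All triangles have area $1/2$. All triangulations have the same number of edges, which is less than $3n$. By planarity, any $b$ vertices span at most $3b$ edges.

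We write $k_x$ for the degree of $x$, $\Delta$ for the maximal degree, and $d(T,T')=|T\setminus T'|$. We use Anclin's bound [1], in the form with constraint edges stated in [17]: if $s$ edges are deleted from a triangulation, the rest has at most $2^s$ completions. Hence there are at most $8^n$ triangulations.

Let $k^0_x\le6$ be the degrees of the ordered triangulation, in which all unit squares are cut by parallel diagonals. The energy and the canonical ensemble are
$$E(T)=\sum_x(k_x-k_x^0)^2,\qquad P_\beta(T)\propto e^{-\beta E(T)}.$$
The uniform ensemble is $P_0$. Put $S(T)=\sum_xk_x^2$. Then
$$E-S=\sum_x(k^0_x)^2-2\sum_{xy\in T}(k_x^0+k_y^0).\tag{1}$$
So $E=S+O(n)$, and $E-S$ differs by at most $24\,d(T,T')$ between two triangulations.

### 2.2 Spectral graph theory

Let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$ be the Laplacian eigenvalues. We use
$$\Delta+1\le\lambda_{n-1}\le2\Delta,\qquad\lambda_1\le8\Delta/n.\tag{2}$$
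The first two bounds are standard [8]. The last is the theorem of Spielman and Teng for planar graphs [16]. The inverse participation ratio of a normalized eigenvector $u$ is $\chi=\sum_xu_x^4$.

### 2.3 Visible lattice points

A lattice point $x$ is *visible* from $v$ if $x-v$ is primitive. Put $\rho=6/\pi^2$, and let $\tau=n^{o(1)}$ be the largest number of divisors of a positive integer up to $n^2$.

**(V1)** By Pick's formula, a convex set of area $A$ contains at most $2A+2$ lattice points unless they are collinear. In either case, at most $2A+2$ of them are visible from any one of them.

**(V2)** A convex subset of $Q$ of area $A$ contains $A+O(N)$ lattice points. Of these, $\rho A+O(N\ln N)$ are visible from a given vertex $v$. This follows by Möbius inversion, since the set contains $A/d^2+O(N/d)$ points of $v+d\mathbb Z^2$ for $d\le N$.

**(V3)** Suppose a lattice line through $x$ has primitive direction $f$, and $h=|\det(x-v,f)|$ lies in $[1,n^2]$. By inclusion–exclusion, any $s$ consecutive lattice points on it include at least $s\varphi(h)/h-\tau\ge s/\tau-\tau$ points visible from $v$. Here $\varphi$ is Euler's function.

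Let $V$ be the largest number of vertices visible from a single vertex. Then $V=\rho n+O(\sqrt n\ln n)$. Every triangulation has $\Delta\le V$, and some triangulation has $\Delta=V$.

## 3 Analytical estimates

### 3.1 Raising a degree

We first find regions of many lattice points that meet few edges. The tool is the random sampling method of Clarkson and Shor [5], with Seidel's backward analysis [15].

**Lemma 1.** Let $1\le k\le\ln n$ be an integer. In every triangulation $T$, at least $n/2$ vertices $x$ have the following property. Some set of at most $Ck$ triangles, one with corner $x$, can be replaced by an edge-connected set of triangles so that the result $T_x$ has $\Delta\ge k$.

*Proof.* Fix a direction of irrational slope and put $r=\lfloor n/(120k)\rfloor$. Order the interior edges at random and take the first $r$. From each of their endpoints draw walls in both senses of the fixed direction, up to the next sampled edge or to $\partial Q$. This cuts $Q$ into at most $5r+1$ open convex cells.

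A cell is determined by at most four sampled edges: the two at its top and bottom, and one for each of its two walls. Deleting any other sampled edge leaves it unchanged. Hence the $(r+1)$-st edge changes the cell of a fixed generic point with probability at most $4/(r+1)$. That cell therefore meets at most $12n/r$ edges of $T$ on average.

Apply this to a generic point next to each vertex. By Markov's inequality, there is a sample for which at most $n/4$ vertices lie in cells meeting more than $48n/r$ edges. At most $3k(5r+1)+2r+4N\le n/4$ vertices lie in no cell, or in a cell with fewer than $3k$ lattice points. Each remaining vertex $x$ lies in a cell $F$ that contains at least $3k$ lattice points and meets at most $Ck$ edges. Delete these edges.

Suppose the lattice points of $F$ are not collinear. By the weak Dirac theorem [2, 18], with the constant $1/3$ of [9], one of them lies on at least $k$ of the lines they span. By convexity it sees $k$ lattice points of $F$, and we join it to them.

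Otherwise the points are consecutive points $x_1,\dots,x_l$ of a line. Insert the edges $x_ix_{i+1}$ and complete the triangulation provisionally, to obtain a triangle $x_1x_2q$. The triangle $x_1x_lq$ contains no lattice points other than $q$ and the $x_i$. A retained edge of $T$ misses its base, which lies in $F$, and meets the side $x_1q$ at most in $q$. So no retained edge enters this triangle, and we can instead join $q$ to all the $x_i$.

In both cases complete to a triangulation $T_x$. Only the at most $Ck$ triangles meeting $F$ are replaced. The set $F\setminus\mathbb Z^2$ is connected, so these triangles merged into a single face when the edges were deleted. The new triangles are therefore edge-connected. ∎

### 3.2 Lowering all large degrees

Extend $T$ outside $Q$ by the ordered triangulation, while still counting degrees inside $Q$. For an edge $xy$ with opposite corners $p,q$, unimodularity gives an integer $\kappa(x,y)$ with
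$$(p-x)+(q-x)=\kappa(x,y)\,(y-x).$$
We have $\kappa(x,y)+\kappa(y,x)=2$, so the *mismatch* $|\kappa(x,y)-1|$ depends only on the edge. An interior edge can be flipped exactly when its mismatch is zero.

**Lemma 2.** If $k_v\ge5$, some flippable edge at $v$ has opposite corners $a,b$ with $\kappa(v,a)\ge0$ and $\kappa(v,b)\ge0$.

*Proof.* Let $v=0$, and suppose first that $v$ is not a corner of $Q$. Two of its edges are opposite vectors. On a side of $Q$ this is clear. In the interior it holds because a complete unimodular fan with at least four rays contains two opposite rays [7, Sec. 2.5]. Choose lattice coordinates in which these edges are $(\pm1,0)$ and at least two edges of $T$ point upwards.

Let an upward edge have height $h$, and let its two neighbouring edges have heights $h',h''$. Then $\kappa h=h'+h''$, so $\kappa\ge0$. Suppose the maximal height is $h\ge2$. The heights $h',h''$ are coprime to $h$, so they lie in $[1,h-1]$. Thus $\kappa=1$, and this edge will do.

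Otherwise the upward edges are $(i,1),\dots,(j,1)$ with $i<j$, and both end edges can be flipped. Let $(i',-1)$ and $(j',-1)$ be the downward edges next to $(-1,0)$ and $(1,0)$, so that $i'\le j'$. The two horizontal edges have $\kappa=-(i+i')$ and $\kappa=j+j'$. Their sum is positive, and we take the end at which $\kappa\ge0$.

At a corner, both coordinate lines pass through $v$ in the extended triangulation, so all edges at $v$ have $\kappa\ge0$. The height argument, with the $\ell^1$ length as height, shows that a longest edge at $v$ can be flipped. ∎

Let $M(s)=\sum_{x:\,k_x\ge s}k_x$. The next lemma redistributes degrees as in a sandpile. The use of the last toppling of each vertex is borrowed from chip-firing [3].

**Lemma 3.** Let $t\ge3$ and $K\ge8t$. Put $X=M(t/2)/t$ and $\psi(k)=k^2-(k-K)_+^2$. There is a triangulation $T'$, with degrees $k'_x$, such that

- (a) $d(T,T')\le3M(K/2)$,
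- (b) $\sum_x(k'_x-K)_+\le CX$,
- (c) $\sum_x\psi(k'_x)\le\sum_x\psi(k_x)+C\big(tM(K/2)+KX\big)$.

*Proof.* We maintain the set $B$ of vertices that have toppled, initially empty. A vertex is *light* if it is outside $B$ and its current degree is below $t$. Otherwise it is *heavy*. If a vertex $v$ has $h$ heavy neighbours and degree at least $K+8h+1$, it may *topple*. This means that we add it to $B$ and perform $7h+1$ successive flips at $v$ as in Lemma 2. We continue as long as possible.

*Termination.* Let $\Phi\ge0$ be the sum of the degrees in $B$ plus the sum of the mismatches of the edges inside $B$. Consider a toppling of a vertex $v$ that is already in $B$.

Flipping $vw$ into $ab$ raises $k_a,k_b$ by one and lowers $\kappa(v,a),\kappa(v,b)$ by one. For a neighbour $a$, the quantity $k_a+|\kappa(v,a)-1|$ is unchanged if $\kappa(v,a)$ was at least $2$. It grows by $2$ if $\kappa(v,a)$ was $1$ or $0$. Lower values do not occur, so it grows by at most $4$ during the toppling. Removing $vw$ only lowers the contribution of $w$.

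The new edge $ab$ has mismatch zero. The mismatches of $aw$ and $bw$ change by one. These two edges then belong to no triangle at $v$, so they are not affected again during the toppling. By planarity, at most $3h$ such edges lie inside $B$.

Altogether $\Phi$ changes by at most $-(7h+1)+4h+3h=-1$. Since $B$ grows only finitely often, the process stops at some triangulation $T'$.

*Toppled vertices keep their degree.* After its last toppling, a vertex $x\in B$ retains at least $K$ edges to vertices that were light when that toppling began. Such an edge $xy$ can later be removed only by a toppling of $y$. If $y$ ever topples, then $xy$ is present at the last moment between topplings at which $y$ is light. So fewer than $t$ of these edges end at any $y\in B$. Therefore
$$\sum_{x\in B}(K-k'_x)_+\le t|B|.\tag{3}$$

For any set $W\supseteq B$, all edges of $T$ that do not touch $W$ survive. The number of edges touching $W$ thus cannot increase, and planarity gives
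$$\sum_{x\in W}k'_x\le\sum_{x\in W}k_x+3|W|.\tag{4}$$
We also have $\sum_{x\in B}k_x\le M(K/2)+K|B|/2$. Together with (3), and (4) for $W=B$, this yields $|B|\le4M(K/2)/K$. Hence $d(T,T')\le\sum_{x\in B}k_x\le3M(K/2)$, which is (a).

*The remaining bounds.* Let $W$ be the final set of heavy vertices. A vertex of $W\setminus B$ either had degree at least $t/2$ or gained at least $t/2$ edges. So $|W|\le CX$ by (a). No vertex can topple in $T'$, and $W$ spans at most $3|W|$ edges. Thus $\sum_x(k_x'-K)_+\le49|W|$, which is (b).

Outside $W$ the final degrees are below $t$, so the sum of $\psi$ grows there by at most $4t\,d(T,T')$. On $W$ write
$$\psi(k)=2Kk-K^2+(K-k)_+^2.$$
By (4), the linear part grows by at most $6K|W|$. By (3), the last term contributes at most $Kt|B|$ on $B$. On $W\setminus B$ it grows by at most $2K$ for each lost edge of $T$. These edges lead to $B$, so there are at most $3|W|$ of them. This proves (c). ∎

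### 3.3 Triangulations of nearly maximal energy

Two vertices together can collect hardly more neighbours than one.

**Lemma 4.** Put $\varepsilon=n^{-1/4}\ln n$. Any two vertices $v\ne w$ satisfy $k_v+k_w\le(\rho+C\varepsilon)n$ and have at most $C\varepsilon n$ common neighbours.

*Proof.* Rotate the plane so that $v$ and $w$ lie on the horizontal axis, with $v$ on the left. Cut each half-plane into $O(\sqrt N)$ horizontal bands of height $\sqrt N$, numbered $j=0,1,\dots$ from the axis. The bands with $j=0$ contain $O(N^{3/2})$ vertices.

Let $x$ and $y$ be neighbours of $v$ and $w$, respectively, in the same band $j\ge1$. The edge $vx$ enters the band weakly to the left of $wy$, since the two do not cross. Inside the band each edge moves horizontally by at most $\sqrt2N/j$. So $x$ lies at most $3N/j$ to the right of $y$.

The two neighbourhoods in this band therefore lie in two convex subsets of it, whose intersection has area at most $3N^{3/2}/j$. Apply (V2) and sum over $j$. ∎

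Now fix a vertex $v$ and translate it to the origin. Let $m$ be the number of vertices that are visible from it but not adjacent to it. For $x\in Q$ put
$$\|x\|=\inf\{s>0:x\in sQ\}.$$
On $Q$ this is the maximum of at most four linear forms, one for each side not containing the origin. Let $\Gamma=\{\|x\|=1\}$ be the union of these sides.

**Lemma 5.** The other degrees satisfy $\max_{w\ne0}k_w\lesssim\sqrt n+m$ and $\sum_{w\ne0}k_w^2\lesssim n+m^2$.

*Proof.* For an arc $I\subset\Gamma$, let $|I|$ be the area of the sector between $I$ and the origin. Let $e$ be an edge from $w$ to $w+f$ whose line misses the origin. Its radial projection $I(e)\subset\Gamma$ satisfies
$$|I(e)|=\tfrac12|\det(w,f)|\int_0^1\|w+tf\|^{-2}\,dt.\tag{5}$$
Let $r(e)$ be the minimum of $\|\cdot\|$ on $e$. Give $e$ the weight $\omega(e)=(1-r(e))|I(e)|$, which measures the area it hides from the origin. Radial edges get weight zero. We prove two claims for $A\ge1$.

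*Claim 1. At most $CA\ln n$ edges at a vertex $w\ne0$ have weight below $A$.*

At most two edges at $w$ are radial. If $r(e)<3/4$, then $|I(e)|\le4A$. On each side of the line $0w$, all such edges lie in the largest of their sectors, which is convex. By (V1) there are $O(A)$ of them.

If $r(e)\ge3/4$, let $L$ be the linear form that gives $\|\cdot\|$ at the midpoint of $e$. At both endpoints $L$ lies in $[2r(e)-1,1]$. Hence $L(w)\ge1/2$ and $|L(f)|\le2(1-r(e))$. By (5),
$$|L(f)|\,|\det(w,f)|\le4A.$$
The map $f\mapsto(L(f),\det(w,f))$ has determinant $L(w)\ge 1/2$. For each $L$ and each dyadic range of $|\det(w,f)|\in[1,n]$, the vector $f$ therefore lies in a centred parallelogram of area $O(A)$. Since $f$ is primitive, (V1) proves the claim.

*Claim 2. The number of edges of weight at least $A$ is $\lesssim n/A+m$.*

Divide these edges into $O(\ln^2n)$ dyadic classes
$$\eta/2<1-r(e)\le\eta\le1,\qquad\sigma\le|I(e)|<2\sigma,$$
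where $\eta\sigma\ge A/2$. In one class, choose a maximal family of edges whose arcs have disjoint interiors.

Each chosen arc overlaps the arcs of only $O(\eta\sigma)$ edges of the class. Indeed, these edges lie in the part $\|x\|\ge1-\eta$ of a sector of area at most $6\sigma$. This region consists of at most five convex pieces, of total area at most $12\eta\sigma$. Assign each edge to a piece that contains a fifth of it, and hence two of its interior points in $\frac1{20}\mathbb Z^2$. If the points of $\frac1{20}\mathbb Z^2$ in that piece are not collinear, there are $O(\eta\sigma)$ of them by (V1). If they are collinear, the assigned edges lie on one line. Their arcs then have disjoint interiors, so there are at most six.

It remains to count the chosen edges. Shrink such an edge by the factor $1/2$ towards a point where $\|\cdot\|$ is minimal. By convexity and (5), the resulting segment lies in $\|x\|\le1-\eta/4$ and projects to an arc of measure at least $\sigma/2$. A subarc of measure $\sigma/8$ lies on a single side.

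We treat each side separately, say the side with first coordinate $H\ge1$. The subarc corresponds to an interval $J$ of slopes, of length $2\ell$ with $\ell=\sigma/(8H^2)$. Let $\mathcal X$ be the set of integers in $((1-\eta/4)H,H]$, so that $|\mathcal X|\ge\eta H/4$. Every reduced fraction $y/x\in J$ with $x\in\mathcal X$ gives a visible vertex $(x,y)$ hidden behind the edge.

Let $Z(\theta)$ count the reduced fractions in $(\theta,\theta+\ell)$ with denominator in $\mathcal X$. This function has period one and mean
$$z=\ell\sum_{x\in\mathcal X}\varphi(x)\gtrsim\ell H|\mathcal X|\ge\eta\sigma/32.$$
The Ramanujan sum of modulus $x$ and argument $j$ is bounded in absolute value by $\sum_{d\mid\gcd(x,j)}d$. Parseval's identity therefore gives
$$\operatorname{Var}Z\le\sum_{x,x'\in\mathcal X}\ \sum_{d\mid x,\ d'\mid x'}dd'\sum_{\substack{j\ne0\\ \operatorname{lcm}(d,d')\mid j}}\frac{\sin^2(\pi j\ell)}{(\pi j)^2}.$$
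For $u\ge0$ we have $\sum_{j\ne0}\sin^2(\pi ju)/(\pi j)^2\le u$, so the innermost sum is at most $\ell/\operatorname{lcm}(d,d')$. Hence
$$\operatorname{Var}Z\le\ell\tau^2\sum_{x,x'\in\mathcal X}\gcd(x,x')\le\ell\tau^3H|\mathcal X|\lesssim z.$$

The slopes of the side are covered by at most $2N/H$ periods. By Chebyshev's inequality, $Z<z/2$ holds on a set of slopes of measure $\lesssim N/(Hz)$. An interval $J$ with fewer than $z/2$ fractions in its interior contributes length $\ell$ to this set. So there are $\lesssim N/(Hz\ell)\le8n/(z\sigma)$ such intervals. There are at most $2m/z$ other intervals. Multiplying by $O(\eta\sigma)\lesssim z$, the class has $\lesssim n/\sigma+m$ edges. This proves Claim 2.

Let $u(k)$ be the number of vertices $w\ne0$ of degree at least $k$. For $k\ge2C\ln n$, Claim 1 shows that each of them has at least $k/2$ edges of weight at least $k/(2C\ln n)$. Claim 2 then gives
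$$k\,u(k)\lesssim n/k+m.$$
For smaller $k$ this follows from $k\,u(k)\le6n$. Taking $k=\max_{w\neq0}k_w$ proves the first assertion. Summing $k^2u(k)$ over dyadic $k$ proves the second. ∎

**Proposition 6.** Suppose $S(T)\ge V^2-Dn$. If $D=o(n)$, then $\Delta=(\rho+o(1))n$. If $D\lesssim1$, then $V-\Delta\lesssim1$, and all vertices but one have degree $\lesssim\sqrt n$.

*Proof.* Let $x_1\ge x_2\ge\dots$ be the degrees divided by $n$, and put $l=\lceil\varepsilon^{-1/3}\rceil$. The bound on common neighbours in Lemma 4 gives $\sum_{i\le l}x_i\le1+Cl^2\varepsilon$. Also $\sum_{i>l}x_i^2\le36/l$. With $\delta=\varepsilon^{1/3}+D/n$ we obtain
$$\rho^2-C\delta\le x_1^2+x_2(1-x_1)\le x_1.$$
In particular $x_1\ge1/3$. Inserting $x_2\le\rho-x_1+C\varepsilon$ yields
$$(\rho-x_1)(\rho+2x_1-1)\le C\delta.$$
The second factor exceeds $1/4$, so $V-\Delta\le C\delta n$. This is the first assertion.

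If $D\lesssim1$, it says that $V-\Delta\lesssim n^{11/12}$. Apply Lemma 5 to the vertex of maximal degree, for which $m\le V-\Delta$:
$$V(V-\Delta)\le V^2-\Delta^2\le Dn+\sum_{w\ne0}k_w^2\lesssim n+(V-\Delta)^2.$$
The last term can be absorbed into the left side. Hence $V-\Delta\lesssim1$, and Lemma 5 bounds the other degrees. ∎

## 4 Spectra of the triangulation ensembles

### 4.1 Random triangulations

The lower bound for the uniform ensemble extends to all $\beta\ge0$.

**Theorem 1.** For $\beta\ge0$ and every integer $k\ge1$,
$$P_\beta(\Delta<k)\le n^{-1}e^{Ck+C\beta k^2}.$$
Consequently, with probability at least $1-n^{-1/2}$,
$$\lambda_{n-1}\ge c\,\min\Big\{\ln n,\ \sqrt{(\ln n)/\beta}\Big\}.$$

*Proof.* We may assume $k\le\ln n$. To each $T$ with $\Delta<k$, Lemma 1 assigns at least $n/2$ pairs $(x,T_x)$. In passing to $T_x$, the degrees increase by $O(k)$ in total. By (1), $E(T_x)\le E(T)+Ck^2$.

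We count the pairs $(T,x)$ that lead to a given $T'$. Fix a vertex of $T'$ of degree at least $k$. Its degree is $O(k)$, and it must be a corner of a new triangle. The new triangles form a connected set of size $O(k)$ in the dual graph, which has maximal degree three. So there are $e^{O(k)}$ possibilities for this set. Given the set, Anclin's bound leaves $e^{O(k)}$ choices for $T$, and there are $O(k)$ choices for $x$. Therefore
$$\frac n2P_\beta(\Delta<k)\le e^{C\beta k^2}\sum_{(T,x)}P_\beta(T_x)\le e^{C\beta k^2+Ck}.$$
The eigenvalue bound follows from (2). ∎

The finite limit extrapolated in [13] thus does not exist. The spectral radius also diverges at every fixed positive temperature, although it is bounded in the ordered ground state.

### 4.2 Canonical ensemble at positive temperature

**Theorem 2.** For every $\beta>0$, possibly depending on $n$, with probability at least $1-n^{-2}$,
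$$\lambda_{n-1}\le(1+\beta^{-1})\,e^{C(\ln n)^{2/3}},\qquad\lambda_1\le\frac{1+\beta^{-1}}n\,e^{C(\ln n)^{2/3}}.$$

*Proof.* By Anclin's bound, at most $(6n)^d$ triangulations lie at distance $d$ from a given one. So the probability that some $T'$ satisfies $E(T)-E(T')>4\beta^{-1}d(T,T')\ln n$ is at most
$$\sum_{d\ge1}(6n)^dn^{-4d}\le n^{-2}.$$
Outside this event, (1) gives
$$S(T)-S(T')\le\Lambda\,d(T,T')\quad\text{for all }T',\qquad\Lambda=24+4\beta^{-1}\ln n.\tag{6}$$
We show that (6) forces $\Delta$ to be small.

Let $t\ge\Lambda$, and let $K\ge8t$ be an integer exceeding a large constant. Lemma 3 gives a triangulation $T_1$. To remove its remaining large degrees, put $K_i=32^{i-1}K$. Obtain $T_{i+1}$ from $T_i$ by Lemma 3, with $4K_i$ and $K_{i+1}$ in place of $t$ and $K$.

Let $X_i=\sum_x(k_x-K_i)_+$, computed in $T_i$. The vertices of $T_i$ with degree at least $2K_i$ have total degree at most $2X_i$. Hence
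$$X_1\le CM(t/2)/t,\qquad d(T_i,T_{i+1})\le6X_i,\qquad X_{i+1}\le CX_i/K\le X_i/\sqrt K.$$
Here and below, $M$ refers to $T$. It follows that $X_r=0$ for some $r\le2+2\ln(6n)/\ln K$, and that $d(T_1,T_r)\le12X_1$.

All degrees of $T_r$ are at most $K_r$, and $\psi(k)\ge\min(k,K)^2$. So $S(T_r)$ exceeds the sum of $\psi$ over the degrees of $T_1$ by at most $2K_r(X_1+24X_1)$. Combining this with Lemma 3(c), and with (6) for $T'=T_r$, we obtain for the degrees of $T$
$$\sum_x(k_x-K)_+^2\le Ct\,M(K/2)+C\,32^rK\,M(t/2)/t.$$
The left side is at least $KM(2K)/2$. Thus
$$M(2K)\le C\,\frac tK\,M(K/2)+C\,\frac{32^r}t\,M(t/2).\tag{7}$$

Put $\gamma=(\ln n)^{1/3}$ and choose $s\ge1$ to maximize $s^\gamma M(s)$. Then $M(s')\le(s/s')^\gamma M(s)$ for all $s'\ge1$. Taking $s'=\Delta$ gives $\Delta\le s(6n)^{1/\gamma}\le se^{2\gamma^2}$.

Suppose $s\ge\Lambda e^{C_1\gamma^2}$ for a large constant $C_1$. Then $K=\lfloor s/2\rfloor$ and $t=7^{-\gamma}K$ are admissible, and $r=O(\gamma)$. Dividing (7) by $M(s)$ gives
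$$1\le C(6/7)^\gamma+C\,32^r\,(6\cdot7^\gamma)^\gamma\,7^\gamma/K.$$
The right side tends to zero, which is a contradiction. Therefore $\Delta\le\Lambda e^{C\gamma^2}$, and (2) completes the proof. ∎

### 4.3 Canonical ensemble at negative temperature

**Theorem 3.** Let $\beta<0$ be fixed, or more generally let $\beta<0$ satisfy $1/|\beta|\lesssim1$. With probability at least $1-e^{-n}$, one vertex is adjacent to all but $n^{o(1)}$ of the vertices visible from it, and
$$\lambda_{n-1}=\frac6{\pi^2}\,n+O(\sqrt n\ln n),\qquad\lambda_1=n^{-1/2+o(1)},\qquad\chi_{n-1}=1-O(1/n).$$
Here $\chi_{n-1}$ is the inverse participation ratio of the top eigenvector. The same holds for every triangulation of maximal energy. The weaker condition $\beta n\to-\infty$ already gives $\lambda_{n-1}=(6/\pi^2+o(1))n$ with the same probability.

*Proof.* Some triangulation has $S\ge V^2$. Put $D=C+4/|\beta|$. By (1),
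$$P_\beta(S<V^2-Dn)\le8^ne^{-4n}\le e^{-n}.$$
We may therefore apply Proposition 6, which also covers all triangulations of maximal energy. We call the vertex of maximal degree the *hub*, and use the coordinates and notation of Sec. 3.3.

**Spectral radius and inverse participation ratio.** Here $D=o(n)$ suffices. Then $\Delta=(\rho+o(1))n$, and by Lemma 4 all other degrees are $o(n)$. Let $L'$ be the Laplacian with the row and column of the hub deleted. Its operator norm is $o(n)$.

Let $\mathbf a$ be the indicator vector of the neighbours of the hub. Let $(u_0,u')$ be a normalized eigenvector for $\lambda=\lambda_{n-1}\ge\Delta+1$. The eigenvalue equation gives
$$u'=-u_0(\lambda-L')^{-1}\mathbf a,\qquad\lambda=\Delta+\mathbf a^{\mathsf T}(\lambda-L')^{-1}\mathbf a.$$
Since $|\mathbf a|^2=\Delta$, we get $|u'|^2=O(1/n)$ and $\lambda=\Delta+1+o(1)$. Together with Proposition 6, this proves the assertions on $\lambda_{n-1}$ and $\chi_{n-1}$.

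From now on $D\lesssim1$, so $m\le V-\Delta\lesssim1$. Put $s=\tau(m+\tau+1)\lesssim1$. By (V3):

> (∗) On a line that misses the hub and has $h\le n^2$, any $s$ consecutive lattice points in $Q$ include a neighbour of the hub.

**Upper bound for the algebraic connectivity.** By symmetry, assume that the right side of $Q$ has first coordinate $H\ge(N-1)/2$. All points of the rows $\pm1$ are visible, as is every second point of the rows $\pm2$. So in each such row $j$ that meets $Q$, the rightmost neighbour $z_j$ of the hub lies within $2m+1$ of the right side.

Let $U$ consist of the points $(1,0),\dots,(H,0)$ and the points of the rows $\pm1$ from $z_{\pm1}$ rightwards. At most five edges leaving $U$ go to the hub or run along a row. An edge starting in $U$ cannot reach the negative horizontal axis, because the hub has further neighbours to the left of $z_{\pm1}$.

No edge crosses an edge $0z_j$. Every other edge leaving $U$ must therefore meet the rows $1$ and $2$, or the rows $-1$ and $-2$, within $2m+1$ of the right side. In particular, it moves horizontally by at most $2m+1$ per row.

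Such an edge also stays between the rows $\pm(s+2)$. Indeed, if $Q$ reaches row $s+2$, then (∗) gives an edge from the hub to a point $(H,Y)$ with $3\le Y\le s+2$, which cannot be crossed. The same holds below the axis. Both endpoints thus lie in a fixed box with $O((m+1)s^2)\lesssim1$ lattice points.

So the number $|\partial U|$ of edges leaving $U$ is $\lesssim1$. Using the centred indicator function of $U$ as a test function,
$$\lambda_1\le\frac{n\,|\partial U|}{|U|\,(n-|U|)}\lesssim\frac1N.$$

**Lower bound for the algebraic connectivity.** We first show that every vertex is at graph distance $\lesssim1$ from the hub.

Let $x$ be a vertex with $0<\|x\|<1$. Take a triangle with corners $x$, $y=x+e_1$ and $z=x+e_2$ whose closed angle at $x$ contains the outward radial direction. In the lattice basis $e_1,e_2$ we may assume $x=(a,b)$ with $a\ge b\ge0$. Consider a point $P=(a+i,b+j)$ with
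$$i,j\ge0,\qquad i+j\ge2,\qquad0\le ja-ib\le a.\tag{8}$$
In this basis $\det(y,P)\ge0$ and $\det(P,z)\ge0$, and the coordinate sum of $P$ exceeds $a+b+1$. So $P$ lies behind the edge $yz$ and is not a neighbour of the hub.

By Dirichlet's approximation theorem there are coprime integers $0\le q\le p\le s+1$, with $p\ge1$, such that $\nu=qa-pb$ satisfies $|\nu|\le a/(s+1)$. For $l=2,\dots,s+1$, consider the points
$$x+l(p,q)\quad\text{if }\nu>0,\qquad\qquad z+l(p,q)\quad\text{if }\nu\le0.$$
They all satisfy (8). Their line has $h=\nu$ or $h=p-\nu$, respectively, and $1\le h\le n^2$ because $a\le n$. By (∗), one of them, say $P$, lies outside $Q$.

Put $R=2(s+1)^2+1$ and $\xi=1+1/(a+b)$. Let $x'$ be whichever of $y,z$ has the larger value of $\|\cdot\|$. The point $P$ is a multiple of a point of the edge $yz$, with factor at most $1+R/(a+b)\le\xi^R$. Hence $\|x'\|\ge\xi^{-R}$. The point $\xi x$ lies on $yz$, so also $\|x'\|\ge\xi\|x\|$. Eliminating $\xi$ gives
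$$-\ln\|x'\|\le\frac R{R+1}\,\big(-\ln\|x\|\big).$$
At vertices other than the hub, $-\ln\|x\|$ is either zero or lies in $[1/N,\ln N]$. After $O(R\ln N)\lesssim1$ steps we therefore reach $\Gamma$. By (∗), at most $s$ further steps along a side lead to a neighbour of the hub.

The edges from the hub to $\Gamma$ cut $Q$ into sectors. By (∗), each sector has area $O(sN)$ and hence $\lesssim N$ vertices. A shortest path from a vertex to the hub stays in a closed sector, since it could leave only through a neighbour of the hub.

Choose such a path for every vertex. The paths have length $\lesssim1$, and each edge is used $\lesssim N$ times. By the Cauchy–Schwarz inequality, every function $f$ with mean $\bar f$ satisfies
$$\sum_x(f(x)-\bar f)^2\le\sum_x(f(x)-f(0))^2\lesssim N\sum_{xy\in T}(f(x)-f(y))^2.$$
Hence $\lambda_1\gtrsim1/N=n^{-1/2}$. ∎

We always have $\lambda_{n-1}\le n$, and $\lambda_1\le8$ by (2). The exceptional events in Theorems 1–3 therefore do not affect the stated orders of the ensemble averages.

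## 5 Conclusions

We have shown that the spectral radius of lattice triangulations diverges at every finite inverse temperature, including the uniform ensemble. Its scaling exponent is $0$ for $\beta>0$ and $1$ for $\beta<0$. In the second case the prefactor is the density $6/\pi^2$ of visible lattice points. The hub forms as soon as $-\beta\gg1/n$, which bounds the scale of the quasi-critical inverse temperature observed in [12, 13].

The algebraic connectivity vanishes in both regimes. It is at most $n^{-1+o(1)}$ for $\beta>0$ and equals $n^{-1/2+o(1)}$ for $\beta<0$. At negative temperature the graph has diameter $n^{o(1)}$, but the row of vertices hidden behind a nearest lattice neighbour of the hub forms a bottleneck. Short paths therefore do not give a size-independent synchronization time.

Several questions remain open. For $\beta>0$ we have no matching lower bound on $\lambda_1$, and the order of $\lambda_{n-1}$ is only located between $\sqrt{\ln n}$ and $\exp(C(\ln n)^{2/3})$. For $\beta=0$ we prove no upper bound on the maximal degree, so the fitted law $\langle\lambda_1\rangle\propto n^{-0.949}$ of [13] is not decided here. By (2), a bound $\langle\Delta\rangle=n^{o(1)}$ would rule it out as an asymptotic law.
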